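# ON LEAST FAVORABLE ALTERNATIVES AND MAXIMIN TESTS IN MULTIVARIATE ANALYSIS OF VARIANCE

Claude

*Autonomous unpublished manuscript*

Consider the multivariate linear hypothesis, against alternatives whose total noncentrality is at least $\delta$. For all tests satisfying a monotonicity condition, among them those of Wilks and Pillai, we prove that the power is Schur-concave in the noncentrality parameters. Alternatives of rank one are therefore least favorable, in every dimension and at every level. If the error degrees of freedom exceed the dimension, Roy's test behaves in the opposite way, and no test, invariant or not, improves on the guaranteed power of Wilks' test for all $\delta$. We also find the maximin invariant test for an explicit range of $\delta$.

**1. Introduction.** The power of the $F$ test depends on one noncentrality parameter. In multivariate analysis of variance there are several, and it has long been asked how the power depends on the way a given total is divided among them. Without an answer one cannot say what power a test guarantees at a given distance from the hypothesis, or which test guarantees the most. This paper answers the question for the tests of Wilks, Pillai and Roy, and derives maximin properties from the answer.

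In canonical form one observes matrices $X$ $(q\times p)$ and $Z$ $(n\times p)$. Their rows are independent and normal with a common unknown covariance matrix $\Sigma$, and $EX=M$, $EZ=0$. The hypothesis is $M=0$. Put
$$H=X'X,\qquad S=Z'Z,\qquad N=n+q,\qquad s=\min(p,q).$$
An invariant test is a function of the nonzero roots $\theta_1\ge\dots\ge\theta_s$ of $H(H+S)^{-1}$. Its power depends only on the $s$ largest roots $\lambda_1\ge\dots\ge\lambda_s$ of $M\Sigma^{-1}M'$. The total $|\lambda|=\sum\lambda_i$ is the squared Mahalanobis distance from the hypothesis. The *guaranteed power* of a test $\varphi$ is
$$\beta_\varphi(\delta)=\inf\{E_{M,\Sigma}\,\varphi:|\lambda|\ge\delta\}.\tag{1}$$

Tables and simulations, such as those of Pillai and Jayachandran [21] and Olson [19], indicate that Roy's test favors concentrated noncentrality, while the tests of Wilks and Pillai favor diffuse noncentrality. (See also [1], Chapter 8.) The exact results concern other comparisons. Roy and Mikhail [22] and Das Gupta, Anderson and Mudholkar [5] showed that certain tests have power increasing in each $\lambda_i$; see also [20] and [9]. The closest result is that of Eaton and Perlman [6]: a convex acceptance region gives a power function that is Schur-convex in $(\sqrt{\lambda_1},\dots,\sqrt{\lambda_s})$. None of these theorems compares two distinct vectors $\lambda$ with the same total. Exact maximin theory, which begins with Giri, Kiefer and Stein [8], concerns $s=1$. For $s\ge2$ there are the local results of Schwartz [23] and asymptotic power envelopes [10], but to our knowledge the infimum in (1) has not been located for any of the classical tests.

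Our maximin results are in the spirit of those that Lehmann, Romano and Shaffer [15] obtained for multiple test procedures. If a family is stochastically increasing and a rule is monotone, the minimum power occurs at a corner of the set of alternatives, where most coordinates drop out. Optimality then has to be established only at that corner. They use the coordinatewise order, which cannot compare points of the surface $|\lambda|=\delta$. Our main task is to find orders that can, and to prove the stochastic monotonicity that in [15] is an assumption.

On the parameter space we use majorization. For vectors in decreasing order with the same total, $\lambda\succeq\lambda'$ means that $\sum_{i\le r}\lambda_i\ge\sum_{i\le r}\lambda_i'$ for all $r$. A function is Schur-convex if it preserves this order and Schur-concave if it reverses it. On the sample space, put
$$y_j=-\log(1-\theta_j),\qquad T_r(y)=y_r+\dots+y_s.$$
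We call a measurable function $\varphi$ of the roots *monotone* if
$$T_r(y)\le T_r(y')\ \text{ for all } r\quad\text{implies}\quad\varphi(y)\le\varphi(y').\tag{2}$$
By summation by parts, a continuously differentiable function is monotone if
$$0\le\partial\varphi/\partial y_1\le\dots\le\partial\varphi/\partial y_s.\tag{3}$$

A test that rejects for large values of a monotone statistic is monotone. Examples of such statistics are Wilks' likelihood ratio statistic $T_1=\log\{\det(H+S)/\det S\}$, Pillai's trace $\sum\theta_j$, the smallest root, and Bartlett's statistics $T_r$ for dimensionality. Roy's largest root and the Lawley–Hotelling trace are not monotone in this sense.

Section 2 treats the likelihood ratio test, for which the argument is short. General monotone tests are the subject of Section 3, and Roy's test of Section 4. Section 5 concludes, and Section 6 contains the proofs.

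*Distributional assumptions.* Throughout, $\Sigma$ is nonsingular, $n\ge p$, $s\ge2$ and $0<\alpha<1$. If $q<p$, the roots have the distribution obtained by replacing $(p,q,n)$ with $(q,p,N-p)$ and keeping $\lambda$ ([16], Section 10.4). This substitution changes neither $N$ nor $n-p$. We therefore write all formulas for invariant tests for the case $p\le q$, so that $s=p$.

**2. The likelihood ratio test.** A partition $\kappa$ of $m=|\kappa|$ will mean a vector of integers $\kappa_1\ge\dots\ge\kappa_p\ge0$ with sum $m$. Its cells are the pairs $(i,j)$ with $1\le j\le\kappa_i$, and
$$(a)_\kappa=\prod_{(i,j)\in\kappa}\Big(a-\frac{i-1}2+j-1\Big).$$
Let $C_\kappa$ be the zonal polynomial and put $\Phi_\kappa=C_\kappa/C_\kappa(I)$. Vectors are identified with diagonal matrices.

Under the hypothesis, $\theta$ is distributed as the roots of a matrix $0<B<I$ with density proportional to
$$\det B^{(q-p-1)/2}\det(I-B)^{(n-p-1)/2},\tag{4}$$
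and $E_0\Phi_\kappa(\theta)=(q/2)_\kappa/(N/2)_\kappa$. The likelihood ratio of the roots is ([4]; [16], Section 10.4)
$$\sum_\kappa P_\lambda\{K=\kappa\}\frac{(N/2)_\kappa}{(q/2)_\kappa}\Phi_\kappa(\theta),\qquad P_\lambda\{K=\kappa\}=e^{-|\lambda|/2}\frac{C_\kappa(\lambda/2)}{|\kappa|!}.\tag{5}$$
Thus the roots can be generated from an unobserved random partition $K$. Its size is Poisson with mean $|\lambda|/2$. Given the size, it equals $\kappa$ with probability $C_\kappa(\lambda/|\lambda|)$. Given $K=\kappa$, the roots have a distribution $Q_\kappa$ that does not involve $\lambda$; we write $E_\kappa$ for expectation under it.

The first step is to show that $K$ is stochastically increasing for majorization.

LEMMA 2.1. *If $f$ is Schur-convex on the partitions of $m$, then $\sum_{|\kappa|=m}f(\kappa)C_\kappa(x)$ is Schur-convex in $x\ge0$.*

Let $\varphi_W$ be Wilks' test, which rejects when $T_1>c$, with $c$ chosen to give size $\alpha$. Denote its guaranteed power by $\beta_W$.

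THEOREM 2.1. (i) *The power of $\varphi_W$ is Schur-concave in $\lambda$. Its minimum over $|\lambda|\ge\delta$ is attained at $(\delta,0,\dots,0)$ and equals*
$$\beta_W(\delta)=P\{U_1U_2\cdots U_p<e^{-c}\}.\tag{6}$$
*Here the $U_i$ are independent, $U_i\sim\mathrm{Beta}((n-i+1)/2,q/2)$ for $i\ge2$, and $U_1\sim\mathrm{Beta}(n/2,q/2+J)$ given a Poisson variable $J$ with mean $\delta/2$.*

(ii) *Suppose $n>p$, and let $\delta^*=\chi^2_p\chi^2_q/\chi^2_{n-p}$, with independent chi-squared variables. Every level $\alpha$ test $\varphi$, invariant or not, satisfies*
$$E\beta_\varphi(\delta^*)\le E\beta_W(\delta^*),\tag{7}$$
*with equality only if $\varphi=\varphi_W$ almost everywhere. Hence any other level $\alpha$ test has $\beta_\varphi(\delta)<\beta_W(\delta)$ for some $\delta>0$.*

REMARK 2.1. Kiefer and Schwartz [12] proved that $\varphi_W$ is admissible by means of a prior on alternatives of rank one. Part (ii) uses their prior. What turns their Bayes property into a maximin property is part (i), which shows that the prior is concentrated on least favorable points.

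REMARK 2.2. For Schur polynomials in place of zonal polynomials, Lemma 2.1 is a theorem of O'Donnell and Wright [18]. Our proof adapts the cell-removal argument that Bufetov and Gorin [3] gave in that case. It also uses the approximation by large partitions of [11].

**3. General monotone tests.** Under $Q_\kappa$, Wilks' statistic is a sum of independent variables. No such representation is at hand for a statistic like Pillai's trace, and we have to order the joint distributions of the roots.

LEMMA 3.1. *Let $\varphi$ be bounded and monotone.*

(i) *If $\kappa\succeq\kappa'$, then $E_\kappa\varphi\le E_{\kappa'}\varphi$.*

(ii) *$E_{(m,0,\dots,0)}\varphi$ is nondecreasing in $m$.*

THEOREM 3.1. *The power of every monotone test is Schur-concave in $\lambda$. Its minimum over $|\lambda|\ge\delta$ is attained at $(\delta,0,\dots,0)$, and its maximum over $|\lambda|=\delta$ is attained at $(\delta/p,\dots,\delta/p)$.*

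This also determines a maximin test at a single distance $\delta$. Let $u$ be uniform on the unit sphere of $\mathbf R^p$, and put
$$g(x)=\sum_{m\ge0}\frac{(N/2)_m}{(q/2)_m}\frac{(\delta x/2)^m}{m!},\qquad V_\delta(\theta)=E\,g\Big(\sum_j\theta_ju_j^2\Big).\tag{8}$$

THEOREM 3.2. *Suppose that*
$$0<\delta\le\frac{(p+2)(q+2)}{N+2}.\tag{9}$$
*Among invariant level $\alpha$ tests, $\beta_\varphi(\delta)$ is maximized by the size $\alpha$ test that rejects for large $V_\delta$. The maximizer is unique up to sets of measure zero.*

REMARK 3.1. As $\delta\to0$, the statistic $(V_\delta-1)/\delta$ tends to a multiple of Pillai's trace. Theorem 3.2 is thus an exact counterpart, for invariant tests, of the local result of [23]. The competing tests need not be monotone.

**4. The largest root test.** Condition (2) cannot be weakened to monotonicity in each root. Roy's test, which rejects for large $\theta_1$, usually has its minimum power at the opposite extreme.

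THEOREM 4.1. (i) *If $n\ge p+1$, the power of Roy's test is Schur-convex in $\lambda$. Its minimum over $|\lambda|\ge\delta$ is attained at $(\delta/p,\dots,\delta/p)$.*

(ii) *If $n=p$, its power is Schur-concave in $\lambda$, and the minimum is attained at $(\delta,0,\dots,0)$.*

REMARK 4.1. An increasing Schur-convex function of $\lambda$ is also Schur-convex in the square roots of the $\lambda_i$. For Roy's test with $n>p$, part (i) therefore strengthens the theorem of [6].

**5. Conclusions.** The contrast seen in the tables is exact: at a fixed total, spreading the noncentrality never lowers the power of the tests of Wilks and Pillai and, for $n>p$, never raises that of Roy's test. A sample size computed for a monotone test under a rank one alternative is therefore adequate for every alternative with at least that total.

Two questions are left open. We have not located the minimum power of the Lawley–Hotelling test. We have also not found the maximin invariant test outside the range (9), which is short when $n$ is large compared with $pq$. Theorem 2.1(ii) concerns the whole curve $\beta_W$, and does not assert that Wilks' test is maximin at a single $\delta$.

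**6. Proofs and auxiliary results.** We first list the facts about zonal polynomials that will be used. Write $B_{[k]}$ for the leading $k\times k$ block of $B$, and call $d_k(B)=\det B_{[k]}/\det B_{[k-1]}$ the $k$th pivot. Put $\Delta_\kappa=\prod_kd_k^{\kappa_k}$, and let $dO$ be the Haar probability on the orthogonal group. The $\Phi_\kappa$ are linearly independent and homogeneous of degree $|\kappa|$, and ([16], Chapter 7; [7], Chapter XI)
$$\Phi_\kappa(B)=\int\Delta_\kappa(O'BO)\,dO,\qquad\int(\operatorname{tr}AO'BO)^m\,dO=\sum_{|\kappa|=m}C_\kappa(A)\Phi_\kappa(B).\tag{10}$$
For $\varepsilon=\pm1$, put
$$\tilde\kappa_i=\kappa_i+\frac{p-i}2,\qquad R_i^{\varepsilon}(\kappa)=\prod_{j\ne i}\Big(1+\frac{\varepsilon}{2(\tilde\kappa_i-\tilde\kappa_j)}\Big).$$
Every factor is nonnegative. With $e_i$ the $i$th unit vector, the Pieri and binomial formulas [13, 14] state that
$$(\operatorname{tr}B)\,\Phi_\kappa(B)=\sum_iR_i^{+}(\kappa)\Phi_{\kappa+e_i}(B),\tag{11}$$
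$$\frac d{dt}\Phi_\kappa(B+tI)\Big|_{t=0}=\sum_i\tilde\kappa_iR_i^{-}(\kappa)\Phi_{\kappa-e_i}(B).\tag{12}$$
A coefficient vanishes when $\kappa\pm e_i$ is not a partition.

We also use the elementary fact that, if $\kappa\succeq\kappa'$, one can pass from $\kappa$ to $\kappa'$ through partitions by steps of the form
$$\kappa\longmapsto\kappa-e_a+e_b,\qquad a<b.\tag{13}$$

LEMMA 6.1. *Let $r_i(\kappa)=w(\tilde\kappa_i)R_i^\varepsilon(\kappa)$, where $w\ge0$. Suppose that, for every partition $\kappa$ of $m$, the $r_i(\kappa)$ sum to one and vanish when $\kappa+\varepsilon e_i$ is not a partition. If $f$ is Schur-convex on the partitions of $m+\varepsilon$, then $\sum_ir_i(\kappa)f(\kappa+\varepsilon e_i)$ is Schur-convex on the partitions of $m$.*

PROOF. It is enough to compare $\kappa$ with $\kappa'=\kappa-e_a+e_b$, where $a<b$. Let $i<a$ or $i>b$, and put $x=\tilde\kappa_i-\tilde\kappa_a$ and $z=\tilde\kappa_i-\tilde\kappa_b$. The only part of $r_i$ that changes is
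$$\Big(1+\frac\varepsilon{2x}\Big)\Big(1+\frac\varepsilon{2z}\Big)=1+\frac{2\varepsilon(x+z)+1}{4xz}.$$
In passing to $\kappa'$, the sum $x+z$ is unchanged, and the positive product $xz$ increases by $\tilde\kappa_a-\tilde\kappa_b-1>0$. The numerator has the sign of $\varepsilon$ if $i<a$, and the opposite sign if $i>b$. Hence $\varepsilon\{r_i(\kappa)-r_i(\kappa')\}$ is nonnegative for $i<a$ and nonpositive for $i>b$. Since both sets of weights sum to one,
$$\varepsilon\sum_{i\le k}\{r_i(\kappa)-r_i(\kappa')\}\ge0\qquad\text{if }k<a\text{ or }k\ge b.\tag{14}$$
Draw indices $J$ and $J'$ from the two distributions by applying their quantile functions to one uniform variable. The $k$th partial sums of $\kappa+\varepsilon e_J$ and $\kappa'+\varepsilon e_{J'}$ differ by
$$1\{a\le k<b\}+\varepsilon\big(1\{J\le k\}-1\{J'\le k\}\big).$$
By (14) this is nonnegative for every $k$. So the first partition majorizes the second. □

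PROOF OF LEMMA 2.1. Taking $B=I$ shows that the coefficients in (12) sum to $|\kappa|$. Divided by $|\kappa|$, they define a Markov chain that removes one cell at each step. Let $P(\nu,\kappa)$ be the probability that this chain visits $\kappa$ when started from a partition $\nu$ of $r$. By Lemma 6.1, $\sum_{|\kappa|=m}P(\nu,\kappa)f(\kappa)$ is Schur-convex in $\nu$.

Suppose $r\to\infty$ and $\nu/r\to x$. Taylor's formula and (12) give
$$\Phi_\nu(I+zB/r)=\sum_{m=0}^r\binom rm\frac{z^m}{r^m}\sum_{|\kappa|=m}P(\nu,\kappa)\Phi_\kappa(B).$$
The $k$th pivot of $I+zO'BO/r$ is $1+z(O'BO)_{kk}/r$, up to a term of order $r^{-2}$. By (10), the left side therefore tends to $\int\exp(z\operatorname{tr}xO'BO)\,dO$, uniformly for bounded complex $z$. Comparing coefficients of $z^m$, and using (10) and linear independence, we obtain $P(\nu,\kappa)\to C_\kappa(x)$.

For rational $x\succeq x'$ with total one, apply this to $rx\succeq rx'$, with $r$ running through multiples of a common denominator. The general case follows by continuity and homogeneity. □

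PROOF OF THEOREM 2.1. (i) Multiplying (4) by $e^{-hT_1}$ replaces $n$ with $n+2h$. The formula for $E_0\Phi_\kappa$ holds for real $n$, so for $h\ge0$,
$$E_\kappa e^{-hT_1}=E_0e^{-hT_1}\,\frac{(N/2)_\kappa}{(N/2+h)_\kappa}.\tag{15}$$
Under $Q_\kappa$, therefore, $T_1$ is distributed as its null version plus independent exponential variables, one for each cell. The variable for cell $(i,j)$ has rate $(N-i+1)/2+j-1$.

A step (13) replaces one cell by a cell of smaller rate, and so makes $T_1$ stochastically larger. Thus $E_\kappa\varphi_W$ is Schur-concave in $\kappa$. The distribution of $|K|$ depends only on $|\lambda|$, so Lemma 2.1 shows that the power is Schur-concave.

At $\lambda=(\delta,0,\dots,0)$ we have $K=(J,0,\dots,0)$. The null distribution of $e^{-T_1}$ is that of a product of independent $\mathrm{Beta}((n-i+1)/2,q/2)$ variables, $i=1,\dots,p$. Together with (15), this shows that the power is given by (6). That expression increases with $\delta$, which proves (i).

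(ii) This part does not use $p\le q$. Following [12], take $\Sigma^{-1}=I+\eta\eta'$ with $\eta\in\mathbf R^p$, and write $\tau=1+|\eta|^2$. Under the hypothesis, give $\eta$ a density proportional to $\tau^{-N/2}$. Under the alternative, give it a density proportional to $\tau^{-n/2}$, let $\gamma\sim N_q(0,\tau I)$ given $\eta$, and put $M=\gamma\eta'/\tau$. Both priors are proper because $n>p$.

The density of the observations is proportional to
$$\tau^{N/2}\exp\Big\{-\tfrac12\operatorname{tr}(H+S)-\tfrac12\eta'(H+S)\eta+\gamma'X\eta-\frac{|\gamma|^2|\eta|^2}{2\tau}\Big\},$$
with $\gamma=0$ under the hypothesis. Integrate over $\gamma$ and then over $\eta$. The two marginal densities are constant multiples of
$$e^{-\operatorname{tr}(H+S)/2}\det(H+S)^{-1/2}\qquad\text{and}\qquad e^{-\operatorname{tr}(H+S)/2}\det S^{-1/2}.$$
Their ratio is proportional to $e^{T_1/2}$. By the Neyman–Pearson lemma, $\varphi_W$ is the essentially unique level $\alpha$ test with the largest average power under the alternative prior.

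Under that prior $M$ has rank one, and $|\lambda|=|\eta|^2|\gamma|^2/\tau$ is distributed as $\delta^*$. The average power of any $\varphi$ is therefore at least $E\beta_\varphi(\delta^*)$. By (i), the average power of $\varphi_W$ equals $E\beta_W(\delta^*)$. This proves (7) and the statement about equality. □

The proof of Lemma 3.1 requires two lemmas about eigenvectors. Fix $D=\operatorname{diag}(\theta_1,\dots,\theta_p)$ with $\theta_1>\dots>\theta_p>0$, and let $o_k$ be the $k$th column of $O$. For $l\in\mathbf R^p$, define
$$\Delta^l=\prod_kd_k^{\,l_k-(p-k)/2},\qquad\Phi^l=\int\Delta^l(O'DO)\,dO,\qquad\Gamma_k^l=\int\Delta^l(O'DO)\,o_ko_k'\,dO.$$
The symmetry of $\Phi^l$ in $l$ is a classical result of Harish-Chandra; see [7], Chapter XIV. We need a matrix version.

LEMMA 6.2. *Let $l^*$ be obtained from $l$ by exchanging entries $k$ and $k+1$. Then $\Phi^{l^*}=\Phi^l$, and $\Gamma_j^{l^*}=\Gamma_j^l$ for $j\ne k,k+1$. If $d=l_{k+1}-l_k>0$, then*
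$$\Gamma_{k+1}^{l^*}=\frac{2d}{2d+1}\Gamma_k^l+\frac1{2d+1}\Gamma_{k+1}^l.\tag{16}$$

PROOF. First average over rotations of the pair $(o_k,o_{k+1})$ within its plane. Only pivots $k$ and $k+1$ change. They are the pivots of a rotated $2\times2$ Schur complement, so they have the form $\sigma\xi$ and $\sigma/\xi$, where
$$\xi=\cosh\rho+\sinh\rho\cos t.$$
Here $\sigma$ and $\rho$ are fixed, and $t$ is twice the angle from the principal axis. Hence $\Delta^l$ equals $\xi^\mu$, with $\mu=l_k-l_{k+1}-\frac12$, times a factor that is free of $t$ and symmetric in $l_k,l_{k+1}$. The exchange replaces $\mu$ with $-1-\mu$.

The substitution $\xi(t')=1/\xi(t)$ on $(0,\pi)$ satisfies $|dt'|=dt/\xi$ and $\sin t'=\sin t/\xi$. It shows that both $\int\xi^\mu\,dt$ and $\int\xi^{\mu-1}\sin^2t\,dt$ are invariant under $\mu\mapsto-1-\mu$. The first invariance proves the assertions about $\Phi^l$ and $\Gamma_j^l$. It also shows that $\Gamma_k^l+\Gamma_{k+1}^l$ is unchanged.

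The matrix $o_ko_k'-o_{k+1}o_{k+1}'$ is linear in $(\cos t,\sin t)$. Over a period the sine term integrates to zero, while
$$\int\xi^\mu\cos t\,dt=\mu\sinh\rho\int\xi^{\mu-1}\sin^2t\,dt.$$
So the exchange multiplies $\Gamma_k^l-\Gamma_{k+1}^l$ by $(-1-\mu)/\mu=-(2d-1)/(2d+1)$. Combining the sum and the difference gives (16). □

LEMMA 6.3. *Let $\Pi$ be the projection on the first $r$ coordinates. If $l_1<\dots<l_p$, then $\operatorname{tr}(\Pi\Gamma_k^l)$ is nondecreasing in $k$.*

PROOF. We construct a motion that preserves an ordering of this kind, and follow it until the roots are infinitely far apart.

*The motion.* Let $W$ be a symmetric matrix of Brownian motions, independent apart from symmetry, with variance $2t$ on the diagonal and $t$ off it. Let $Y$ be lower triangular, with $Y_{jk}=W_{jk}$ for $j>k$ and $Y_{kk}=W_{kk}/2-(2k-1)t/4$. Solve the Itô equation $dL=L\,dY$ with $L_0=D^{1/2}$, and put $B_t=L_tL_t'$. Then
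$$dB=L\,dW\,L',\qquad d\log d_k(B)=dW_{kk}-k\,dt.\tag{17}$$
The covariation of $B_{ij}$ and $B_{km}$ is $(B_{ik}B_{jm}+B_{im}B_{jk})\,dt$. Hence $O'B_tO$ is the same diffusion, started from $O'DO$.

Up to scaling, this is the Brownian motion of ellipsoids studied in [17], whose roots $b_1(t)>\dots>b_p(t)$ never collide. By Itô's formula, the roots and unit eigenvectors $v_j$ satisfy
$$db_j=b_j\,d\widetilde W_{jj}+\sum_{k\ne j}\frac{b_jb_k}{b_j-b_k}\,dt,$$
$$dv_j=\sum_{k\ne j}\Big(\frac{\sqrt{b_jb_k}}{b_j-b_k}\,v_k\,d\widetilde W_{jk}-\frac{c_{jk}}2\,v_j\,dt\Big),\qquad c_{jk}=\frac{b_jb_k}{(b_j-b_k)^2},$$
where $\widetilde W$ has the law of $W$. The roots are driven by the diagonal of $\widetilde W$ alone, so they are independent of its other entries.

*The ordering.* Let $m_j(t)$ be the conditional expectation of $v_j'\Pi v_j$ given the path of the roots. As in the eigenvector moment flow of Bourgade and Yau [2],
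$$\dot m_j=\sum_{k\ne j}c_{jk}(m_k-m_j).$$
Consequently
$$\dot m_j-\dot m_{j+1}=\sum_{k<j}(c_{jk}-c_{j+1,k})(m_k-m_j)+\sum_{k>j+1}(c_{j+1,k}-c_{jk})(m_{j+1}-m_k)-a_j(t)(m_j-m_{j+1}),$$
with $a_j$ continuous. Since $c_{jk}$ decreases with $|\log(b_j/b_k)|$, the coefficients in both sums are nonnegative. The differences $m_j-m_{j+1}$ thus solve a linear system with nonnegative off-diagonal coefficients. They are nonnegative at time zero, because $m(0)=(1,\dots,1,0,\dots,0)$, and so they stay nonnegative.

The quantity $\int\Delta^l(O'B_tO)\,dO$ depends only on the roots of $B_t$. It follows that
$$\int E\{\Delta^l(O'B_tO)\,v_j(t)'\Pi v_j(t)\}\,dO\quad\text{is nonincreasing in }j.\tag{18}$$

*The limit.* Consider the diffusion from an arbitrary starting point. By (17), there is a constant $\zeta$, depending only on $l$, such that $e^{-\zeta t}\Delta^l(B_t)/\Delta^l(B_0)$ is an exponential martingale. Use it to change the measure. Then $W_{kk}$ acquires drift $2l_k-p+k$, and
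$$t^{-1}\log(L_t)_{kk}\to\chi_k:=l_k-p/2.$$

At integer times, $L_t$ is $L_0$ times a product of independent, identically distributed triangular matrices. An entry in row $k$ is a sum of polynomially many products. Each product has at most $p$ off-diagonal factors, of size at most $e^{o(t)}$, and has diagonal factors only with indices at most $k$. Since $\chi_1<\dots<\chi_p$, the strong law shows that row $k$ has norm $e^{\chi_kt+o(t)}$. Hence $L_t=\operatorname{diag}(e^{\chi_kt})F_t$, where $\|F_t\|$ and $\det F_t$, and therefore $\|F_t^{-1}\|$, are $e^{o(t)}$.

By the Courant–Fischer theorem, the $k$th smallest root of $B_t$ is $b=e^{2\chi_kt+o(t)}$. If $v$ is its unit eigenvector, then
$$(e_i'v)^2\le\min\{(B_t)_{ii}/b,\ b\,(B_t^{-1})_{ii}\}\to0\qquad\text{for }i\ne k.$$

Apply this to $O'B_tO$. Under the corresponding change of measure, $v_jv_j'\to o_{p+1-j}o_{p+1-j}'$ almost surely. By bounded convergence, $e^{-\zeta t}$ times the integral in (18) tends to $\operatorname{tr}(\Pi\Gamma^l_{p+1-j})$. The lemma follows. □

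PROOF OF LEMMA 3.1. It suffices to treat $\varphi=\Psi(T_1,\dots,T_p)$, where $\Psi$ is smooth, bounded and coordinatewise nondecreasing, with bounded gradient. Indeed, the inequalities for these functions imply the usual stochastic order between the vectors $(T_1,\dots,T_p)$. Strassen's theorem then gives a coupling that covers every monotone $\varphi$. Note that such a smooth $\varphi$ satisfies (3).

Fix a partition $\nu$ and put $l_i=\nu_i+(q-i-1)/2$, so that $l_1>\dots>l_p$. Let $l^{(i)}$ be obtained from the increasing arrangement $\bar l=(l_p,\dots,l_1)$ by moving $l_i$ to the end. Define
$$\omega_{ij}(\theta)=\big(\Gamma_p^{l^{(i)}}\big)_{jj}\big/\Phi^l.$$
For each $i$ this is a probability vector in $j$.

*The vectors $\omega_i$ are ordered.* Let $G_k=\Gamma^{\bar l}_{p+1-k}$ be the matrix belonging to the position of $l_k$ in $\bar l$. Move $l_i$ successively past $l_{i-1},\dots,l_1$, applying Lemma 6.2 each time. We obtain $\Gamma_p^{l^{(i)}}=\sum_{k\le i}\pi_{ik}G_k$, where $\pi_i$ is a probability vector with
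$$\sum_{k\ge h}\pi_{ik}=\prod_{j<h}\frac{2(l_j-l_i)}{2(l_j-l_i)+1}\qquad(h\le i).$$
These tail sums vanish for $h>i$, and for each $h$ they are nondecreasing in $i$. By Lemma 6.3, $\operatorname{tr}(\Pi G_k)$ is nonincreasing in $k$. Hence $\omega_{i1}+\dots+\omega_{ir}$ is nonincreasing in $i$ for each $r$. By (3) and summation by parts, the numbers
$$A_i=E_\nu\sum_j\omega_{ij}(\theta)\frac{\partial\varphi}{\partial y_j}\qquad\text{satisfy}\qquad0\le A_1\le\dots\le A_p.\tag{19}$$

*The effect of one cell.* We claim that, whenever $\nu-e_i$ is a partition,
$$E_\nu\varphi-E_{\nu-e_i}\varphi=\frac{A_i}{n/2+l_i}.\tag{20}$$
In this case $l_i>0$. By (4), (10) and the symmetry of $\Phi^l$, the distribution $Q_\nu$ is that of the roots of a matrix $0<B<I$ with density proportional to
$$\Delta^{l^{(i)}}(B)\det(I-B)^{(n-p-1)/2}.\tag{21}$$
For the same reason, lowering the last entry of $l^{(i)}$ by one gives $Q_{\nu-e_i}$.

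Let $C=B_{[p-1]}$, and introduce coordinates $(C,z,w)$ by
$$I-B=\begin{pmatrix}I-C&\sqrt w\,z\\ \sqrt w\,z'&w(1-z'C^{-1}z)\end{pmatrix}.$$
The last pivot of $B$ is $1-w$. The Jacobian is $w^{(p-1)/2}$, and $\det(I-B)$ is $w$ times a function of $(C,z)$. The domain is the product of $0<w<1$ with a set of values of $(C,z)$. Under (21), therefore, $w\sim\mathrm{Beta}(n/2,l_i+1)$, independently of $(C,z)$. Lowering $l_i$ changes this to $\mathrm{Beta}(n/2,l_i)$ and leaves the distribution of $(C,z)$ unchanged.

For fixed $(C,z)$, the function $\varphi$ is bounded and Lipschitz in $\log w$. Integration by parts against $w^{n/2}(1-w)^{l_i}$, which vanishes at both endpoints, gives
$$(n/2+l_i)(E_\nu\varphi-E_{\nu-e_i}\varphi)=E\{-w\,\partial\varphi/\partial w\},$$
the last expectation being under (21).

Write $B=O'DO$; the roots are almost surely distinct. Since
$$w\frac{\partial}{\partial w}(I-B)=\tfrac12\{e_pe_p'(I-B)+(I-B)e_pe_p'\},$$
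first-order perturbation of the roots gives $-w\,\partial y_j/\partial w=O_{jp}^2$. Given the roots, $O$ has density $\Delta^{l^{(i)}}(O'DO)/\Phi^l$. The conditional mean of $O_{jp}^2$ is thus $\omega_{ij}$, which proves (20).

*Conclusion.* Part (ii) follows from (19) and (20) with $i=1$. For (i), let $\kappa'=\kappa-e_a+e_b$ with $a<b$. The coordinatewise maximum $\nu=\kappa+e_b=\kappa'+e_a$ is a partition. Since $l_b<l_a$, (19) and (20) give
$$E_{\kappa'}\varphi-E_\kappa\varphi=\frac{A_b}{n/2+l_b}-\frac{A_a}{n/2+l_a}\ge0.\qquad\square$$

PROOF OF THEOREM 3.1. By (5), the power is
$$e^{-|\lambda|/2}\sum_{m\ge0}\frac1{m!}\sum_{|\kappa|=m}C_\kappa(\lambda/2)\,E_\kappa\varphi.$$
Each inner sum is Schur-concave by Lemmas 3.1(i) and 2.1. Every $\lambda$ is majorized by $(|\lambda|,0,\dots,0)$ and majorizes the constant vector with the same total. Finally, the power at $(\delta,0,\dots,0)$ is a Poisson mixture of the sequence in Lemma 3.1(ii), and so is nondecreasing in $\delta$. □

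PROOF OF THEOREM 3.2. By (5) and (10), the likelihood ratio of the roots at $(\delta,0,\dots,0)$ is $e^{-\delta/2}V_\delta$. This function is analytic and nonconstant. The stated test is therefore the essentially unique most powerful invariant test at that point. By Theorem 3.1, it remains only to show that $V_\delta$ satisfies (3).

Comparing coefficients in (8), and using $N\ge q$ and (9), we have on $[0,1]$
$$\frac{g''}{g'}\le\frac\delta2\cdot\frac{N+2}{q+2}\le1+\frac p2.$$
So $h(r)=r^{1+p/2}g'(1-r)$ is positive and nondecreasing on $(0,1]$.

Put $U=I-D$, $r=u'Uu$ and $z=U^{1/2}u/\sqrt r$. Then $r=1/z'U^{-1}z$, and $z$ has density $\det U^{-1/2}r^{p/2}$ with respect to the uniform distribution $dz$ on the sphere. Hence
$$\frac{\partial V_\delta}{\partial y_j}=(1-\theta_j)E\{u_j^2g'(1-r)\}=\det U^{-1/2}\int z_j^2\,h\Big(\frac1{z'U^{-1}z}\Big)dz\ge0.$$
Let $j<k$. If $z_j^2>z_k^2$, exchanging these two coordinates cannot increase $z'U^{-1}z$, and so cannot decrease the value of $h$. Symmetrizing the integral gives $\int(z_j^2-z_k^2)h\,dz\le0$, which is (3). □

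PROOF OF THEOREM 4.1. Take $\Sigma=I$. The test accepts when $cS-H$ is nonnegative definite, for some $c>0$. Given $H=A$, its acceptance probability is
$$G(A)=\text{const}\cdot e^{-\operatorname{tr}A/(2c)}\int_{S>0}\det(S+A/c)^{(n-p-1)/2}e^{-\operatorname{tr}S/2}\,dS.$$
This function is continuous and orthogonally invariant. If $n\ge p+1$, it is log-concave by Prékopa's theorem, and hence Schur-concave in the roots of $A$. If $n=p$, the integral is convex in $A$, so $G$ is Schur-convex.

Let $H_\kappa$ have density $\Delta_\kappa(H/2)/(q/2)_\kappa$ with respect to the central Wishart distribution. The zonal expansion of the noncentral Wishart density ([16], Section 10.3) and (10) give
$$E_\lambda G(H)=\sum_\kappa P_\lambda\{K=\kappa\}\,EG(H_\kappa).\tag{22}$$
By homogeneity, $\operatorname{tr}H_\kappa\sim\chi^2_{pq+2|\kappa|}$, independently of $H_\kappa/\operatorname{tr}H_\kappa$.

Let $\psi$ be a continuous Schur-convex function of the roots of a nonnegative definite matrix of trace one, and put $f(\kappa)=E\psi(H_\kappa/\operatorname{tr}H_\kappa)$. We show that $f$ is Schur-convex. By (10), (11) and the independence just noted,
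$$\Big(\frac{pq}2+|\kappa|\Big)f(\kappa)=\sum_i\Big(\tilde\kappa_i+\frac{q-p+1}2\Big)R_i^+(\kappa)\,f(\kappa+e_i).$$
The case $\psi=1$ shows that these weights, divided by $pq/2+|\kappa|$, define a Markov chain $\nu^{(t)}$ satisfying the conditions of Lemma 6.1. Moreover, $f(\kappa)=Ef(\nu^{(t)})$ when the chain starts from $\kappa$.

By the Bartlett decomposition, $H_\nu=LL'$, where $L$ is lower triangular with independent entries. Those below the diagonal are standard normal, and $L_{ii}^2\sim\chi^2_{q-i+1+2\nu_i}$. Hence $H_\nu/\operatorname{tr}H_\nu-\nu/|\nu|\to0$ in probability, uniformly as $|\nu|\to\infty$. It follows that
$$f(\kappa)=\lim_{t\to\infty}E\,\psi\big(\nu^{(t)}/|\nu^{(t)}|\big),$$
and this is Schur-convex in $\kappa$ by Lemma 6.1.

Apply the result to $\psi(A)=-G(xA)$ if $n\ge p+1$, and to $\psi(A)=G(xA)$ if $n=p$. Then integrate $x$ over the distribution of the trace. By (22) and Lemma 2.1, the acceptance probability is Schur-concave in $\lambda$ in the first case and Schur-convex in the second. The statements about the minimum over $|\lambda|\ge\delta$ follow because the power of Roy's test increases in each $\lambda_i$ [22, 5]. □

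## REFERENCES

[1] Anderson, T. W. (2003). *An Introduction to Multivariate Statistical Analysis*, 3rd ed. Wiley.

[2] Bourgade, P. and Yau, H.-T. (2017). The eigenvector moment flow and local quantum unique ergodicity. *Comm. Math. Phys.* **350** 231–278.

[3] Bufetov, A. and Gorin, V. (2015). Stochastic monotonicity in Young graph and Thoma theorem. *Int. Math. Res. Not.* 12920–12940.

[4] Constantine, A. G. (1963). Some non-central distribution problems in multivariate analysis. *Ann. Math. Statist.* **34** 1270–1285.

[5] Das Gupta, S., Anderson, T. W. and Mudholkar, G. S. (1964). Monotonicity of the power functions of some tests of the multivariate linear hypothesis. *Ann. Math. Statist.* **35** 200–205.

[6] Eaton, M. L. and Perlman, M. D. (1974). A monotonicity property of the power functions of some invariant tests for MANOVA. *Ann. Statist.* **2** 1022–1028.

[7] Faraut, J. and Korányi, A. (1994). *Analysis on Symmetric Cones*. Oxford Univ. Press.

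[8] Giri, N., Kiefer, J. and Stein, C. (1963). Minimax character of Hotelling's $T^2$ test in the simplest case. *Ann. Math. Statist.* **34** 1524–1535.

[9] Groeneboom, P. and Truax, D. R. (2000). A monotonicity property of the power function of multivariate tests. *Indag. Math.* **11** 209–218.

[10] Johnstone, I. M. and Onatski, A. (2020). Testing in high-dimensional spiked models. *Ann. Statist.* **48** 1231–1254.

[11] Kerov, S., Okounkov, A. and Olshanski, G. (1998). The boundary of the Young graph with Jack edge multiplicities. *Int. Math. Res. Not.* 173–199.

[12] Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. *Ann. Math. Statist.* **36** 747–770.

[13] Lassalle, M. (1989). Une formule de Pieri pour les polynômes de Jack. *C. R. Acad. Sci. Paris Sér. I* **309** 941–944.

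[14] Lassalle, M. (1990). Une formule du binôme généralisée pour les polynômes de Jack. *C. R. Acad. Sci. Paris Sér. I* **310** 253–256.

[15] Lehmann, E. L., Romano, J. P. and Shaffer, J. P. (2005). On optimality of stepdown and stepup multiple test procedures. *Ann. Statist.* **33** 1084–1108.

[16] Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

[17] Norris, J. R., Rogers, L. C. G. and Williams, D. (1986). Brownian motions of ellipsoids. *Trans. Amer. Math. Soc.* **294** 757–765.

[18] O'Donnell, R. and Wright, J. (2016). Efficient quantum tomography. In *Proc. 48th ACM Symposium on Theory of Computing* 899–912.

[19] Olson, C. L. (1974). Comparative robustness of six tests in multivariate analysis of variance. *J. Amer. Statist. Assoc.* **69** 894–908.

[20] Perlman, M. D. and Olkin, I. (1980). Unbiasedness of invariant tests for MANOVA and other multivariate problems. *Ann. Statist.* **8** 1326–1341.

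[21] Pillai, K. C. S. and Jayachandran, K. (1967). Power comparisons of tests of two multivariate hypotheses based on four criteria. *Biometrika* **54** 195–210.

[22] Roy, S. N. and Mikhail, W. F. (1961). On the monotonic character of the power functions of two multivariate tests. *Ann. Math. Statist.* **32** 1145–1151.

[23] Schwartz, R. (1967). Locally minimax tests. *Ann. Math. Statist.* **38** 340–359.
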